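\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cut}[1]{\|#1\|_{\infty\to1}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

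\begin{document}

\title[Joint estimation for spin glasses on arbitrary graphs]
{Joint estimation for spin glasses on arbitrary graphs:\\
a sharp criterion and asymptotic normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the estimation of the inverse temperature and the external field of a
quadratic spin glass from one sample. Chen, Sen and Wu proved that the maximum
pseudolikelihood estimator is jointly $\sqrt N$-consistent when the disorder is
subgaussian and the interaction graph has average degree $d\gg\log N$ and maximum
degree $O(d)$. We treat arbitrary graphs, with independent centered disorder of
unit variance whose squares are uniformly integrable. The estimator is
$\sqrt N$-consistent at all parameter values if and only if the degrees satisfy
$\liminf N^{-1}\sum_i\sqrt{d_i/d}>0$. When this condition fails, no estimator
attains that rate on a set of temperatures of positive measure. When it holds, an
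explicit studentization of the estimator is asymptotically standard normal at
every temperature and every field. This gives asymptotically exact confidence
regions for the Sherrington--Kirkpatrick, Edwards--Anderson and Viana--Bray
models, including at critical and low temperatures.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

A real symmetric $N\times N$ matrix $J$ with zero diagonal defines the
two-parameter family of Gibbs measures
\[
P_{\beta,h}(\sigma)=\frac1{Z_N(\beta,h)}
\exp\Bigl(\frac\beta2\sigma^TJ\sigma+h\sum_{i=1}^N\sigma_i\Bigr),
\qquad \sigma\in\{-1,+1\}^N .
\]
We are given $J$ and one sample, and wish to infer the inverse temperature
$\beta>0$ and the external field $h\in\bR$. For spin glasses, where $J$ has random
entries of both signs, $Z_N$ is intractable. The standard substitute for maximum
likelihood is Besag's maximum pseudolikelihood estimator (MPLE) \cite{Bes75}.

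For $h=0$, Chatterjee \cite{Chat07} proved that the MPLE of $\beta$ is
$\sqrt N$-consistent if $J$ has bounded operator norm and the free energy is
nontrivial; see \cite{BM18,DDDK} for later work on estimation from one sample. In
\cite[Section 1.6]{Chat07} he asked about joint estimation of $(\beta,h)$. He also
asked for central limit theorems, and raised the possibility of non-Gaussian limits
at critical temperatures.

Ghosal and Mukherjee \cite{GM20} addressed the first question for nonnegative
matrices with bounded row sums. Analogous results are now available for Potts
models \cite{MMK26} and cubic interactions \cite{MSW26}. The spin glass case is due
to Chen, Sen and Wu \cite{CSW24}, whose work is our starting point. They place
independent centered subgaussian weights of unit variance on a graph with average
degree $d\gg\log N$ and maximum degree $O(d)$, and prove that the MPLE is jointly
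$\sqrt N$-consistent. This covers the Sherrington--Kirkpatrick (SK) model, but
leaves open all models of bounded average degree.

On the second question, Comets and Jan\v{z}ura \cite{CJ98} proved a studentized
central limit theorem for finite-range lattice fields. Deb \cite{Deb25} obtained one
without any lattice structure, and derived joint limit laws for the MPLE on dense
irregular graphs. For Ising models his smoothness hypothesis amounts to a bound on
$\max_i\sum_j|J_{ij}|$, and his general studentized theorem assumes that the
studentizing variance stays away from zero. In the SK model the absolute row sums
are of order $\sqrt N$. We know of no earlier limit law for the MPLE that holds in
this model at all temperatures.

In this paper we replace the two graph hypotheses of \cite{CSW24} by one condition
that is necessary and sufficient, and we weaken subgaussianity to what is, for
i.i.d.\ weights, finite variance. Under the same hypotheses we strengthen
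consistency to a studentized central limit theorem, for which the nondegeneracy of
the variance is proved and not assumed. We also characterize joint
$\sqrt N$-consistency for deterministic signed matrices of bounded operator norm.

\subsection{Notation}
Let $\mathcal G=([N],E)$ be a deterministic graph with at least one edge, adjacency
matrix $A$, degrees $d_i$ and average degree $d$. We write $j\sim i$ for adjacent
vertices. For a symmetric random matrix $(g_{ij})$, put
\begin{equation}\label{eq:J}
J_{ij}=\frac{A_{ij}g_{ij}}{\sqrt d},\qquad r_i=\frac{d_i}d,\qquad
\mathfrak s_N=\frac1N\sum_{i=1}^N\sqrt{r_i}.
\end{equation}
Thus $\sum_ir_i=N$ and $\mathfrak s_N\le1$.

We use $|\cdot|$ for the Euclidean norm of vectors and the Frobenius norm of
$2\times2$ matrices, and $e_1,e_2$ for the standard basis of $\bR^2$. For a matrix
$M$, the operator and Frobenius norms are $\|M\|$ and $\|M\|_F$, and
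$\cut M=\max_{x\in[-1,1]^N}\|Mx\|_1$. Further, $\sym M=(M+M^T)/2$, $M_{UU}$ is the
principal submatrix indexed by $U$, and $\succeq$ is the positive semidefinite order.

The true parameter $\vt_0=(\beta_0,h_0)^T$, with $\beta_0>0$, is fixed, and
$\tau\sim P_{\beta_0,h_0}$ is the sample. The symbols $\bP$ and $\E$ refer to the
joint law of $(J,\tau)$, and $\la\cdot\ra$ is the expectation given $J$. We write
$Y_N=\Omega_p(N)$ if $\lim_{c\downarrow0}\limsup_N\bP(Y_N\le cN)=0$. An estimator is
$\sqrt N$-consistent if it is defined with probability tending to one and $\sqrt N$
times its error is tight. Constants $c,C>0$ may change from line to line. They may
depend on $\vt_0$ and on the constants in our assumptions, but not on $N$.

\subsection{Basic Setting of MPLE}
For $\vt=(\beta,h)^T$ and a configuration $\sigma$, let
\[
m_i=\sum_jJ_{ij}\sigma_j,\quad z_i=(m_i,1)^T,\quad u_i=\beta m_i+h,\quad
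t_i=\tanh u_i,\quad\theta_i=\sech^2u_i .
\]
The log-pseudolikelihood, its gradient (the score) and its negative Hessian are
\[
L=\sum_i\bigl(\sigma_iu_i-\log(2\cosh u_i)\bigr),\qquad
W=\sum_iz_i(\sigma_i-t_i),\qquad H=\sum_i\theta_iz_iz_i^T .
\]
The MPLE $\hat\vt$ is the maximizer of $L$ over $\bR^2$ at $\sigma=\tau$, provided
that there is exactly one. For a function $F$ of the spins, define
\[
D_iF=\tfrac12\bigl(F|_{\sigma_i=1}-F|_{\sigma_i=-1}\bigr).
\]
We estimate the covariance of the score by
\begin{equation}\label{eq:Gamma}
\Gamma=\sym\sum_i\theta_iz_i(D_iW)^T .
\end{equation}
Unless stated otherwise, all these quantities are evaluated at $\vt_0$, and at
$\sigma=\tau$ in probabilistic statements. We write $\widehat H,\widehat\Gamma$ for
the values of $H,\Gamma$ at $(\hat\vt,\tau)$; the parameter is held fixed when $D_i$
is applied. Both can be computed from the data. The studentized error is
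\[
\widehat X_N=\widehat\Gamma^{-1/2}\,\widehat H\,(\hat\vt-\vt_0),
\]
with $\widehat X_N=0$ if $\hat\vt$ does not exist or $\widehat\Gamma$ is not positive
definite.

For $U\subseteq[N]$, let
\[
W_U=\sum_{i\in U}z_i(\sigma_i-t_i),\qquad
\Gamma_U=\sym\sum_{i\in U}\theta_iz_i(D_iW_U)^T,
\]
where the local fields are still those of the whole system. We measure the influence
of a set $B$ of vertices by
\[
\cR(B)=\sum_{i\notin B}|D_iW_B|+|\Gamma_B|+|\Gamma-\Gamma_{B^c}|,\qquad
\omega(\eta)=\limsup_{N\to\infty}\ \sup_B\frac{\E\cR(B)}N .
\]
The supremum is over sets $B$ that are functions of $J$ and satisfy
$\E|B|\le\eta N$. Finally, put
\[
\Lambda=N+\cut J+\|J\|_F^2 .
\]
Our first theorem does not require $J$ to have the form \eqref{eq:J}.

\begin{thm}[Existence and asymptotic normality of MPLE]\label{thm:general}
Let $J$ be a random symmetric matrix with zero diagonal. Assume the following.
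\begin{enumerate}
\item[$(i)$] Small sets are negligible: $\E\Lambda=O(N)$, and $\omega(\eta)\to0$ as
$\eta\downarrow0$.
\item[$(ii)$] Nondegeneracy: $\lambda_{\min}(H)=\Omega_p(N)$ and
$\lambda_{\min}(\Gamma)=\Omega_p(N)$.
\end{enumerate}
Then the MPLE is $\sqrt N$-consistent, and $\widehat\Gamma$ is positive definite with
probability tending to one. For every bounded continuous $F:\bR^2\to\bR$,
\[
\la F(\widehat X_N)\ra\longrightarrow\E F(\mathcal N)\quad\text{in probability},
\]
where $\mathcal N$ is a standard normal vector in $\bR^2$.
\end{thm}

\subsection{Main Results}
We now turn to the matrix \eqref{eq:J}.

\begin{ass}\label{ass:g}
The variables $(g_{ij})_{i<j}$ are independent, $\E g_{ij}=0$, $\E g_{ij}^2=1$, and
\[
\upsilon(K):=\sup_{N,i,j}\E\bigl[g_{ij}^2\ind_{\{|g_{ij}|>K\}}\bigr]\to0
\quad\text{as }K\to\infty .
\]
\end{ass}

\begin{ass}\label{ass:graph}
$\liminf_{N\to\infty}\mathfrak s_N>0$.
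\end{ass}

Assumption \ref{ass:g} holds for i.i.d.\ weights with any fixed centered law of
variance one. Assumption \ref{ass:graph} says that a positive fraction of the
vertices have degree comparable to the average. The next two theorems verify the
conditions of Theorem \ref{thm:general}.

\begin{thm}\label{thm:small}
Under Assumptions \ref{ass:g} and \ref{ass:graph}, condition $(i)$ of Theorem
\ref{thm:general} holds, and $\bP(\Lambda\le14N)\to1$.
\end{thm}

\begin{thm}\label{thm:nondeg}
Under Assumptions \ref{ass:g} and \ref{ass:graph}, there is $c>0$ such that
$\bP(H\succeq cNI)\to1$. Moreover, $\lambda_{\min}(\Gamma)=\Omega_p(N)$.
\end{thm}

Together with a lower bound for arbitrary estimators, they give our main result.

\begin{thm}\label{thm:main}
Let $J$ be given by \eqref{eq:J} for an arbitrary sequence of graphs, and let
Assumption \ref{ass:g} hold. The following are equivalent.
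\begin{enumerate}
\item[$(a)$] $\liminf_{N\to\infty}N^{-1}\sum_i\sqrt{d_i/d}>0$.
\item[$(b)$] The MPLE is jointly $\sqrt N$-consistent at every
$(\beta_0,h_0)\in(0,\infty)\times\bR$.
\item[$(c)$] For some known $h_0$, some estimator of $\beta$ based on $(J,\tau)$ is
$\sqrt N$-consistent at every $\beta_0$ in a set of positive Lebesgue measure.
\end{enumerate}
Suppose that they hold, and fix $\beta_0>0$ and $h_0\in\bR$. Then there are sets of
matrices $\mathcal J_N$ with $\bP(J\in\mathcal J_N)\to1$ and the following property.
Along every sequence $J\in\mathcal J_N$, under $P_{\beta_0,h_0}$, the MPLE is jointly
$\sqrt N$-consistent and
\[
\widehat\Gamma^{-1/2}\,\widehat H
\begin{pmatrix}\hat\beta-\beta_0\\ \hat h-h_0\end{pmatrix}
\ \Longrightarrow\ N(0,I_2).
\]
\end{thm}

In particular, for $0<a<1$ the ellipse
\[
\bigl\{\vt:\ (\hat\vt-\vt)^T\widehat H\,\widehat\Gamma^{-1}\widehat H(\hat\vt-\vt)
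\le2\log(1/a)\bigr\}
\]
contains $\vt_0$ with probability tending to $1-a$. Its construction requires no
knowledge of the phase of the system.

\begin{ex}
If $\max_id_i\le Cd$, then $\mathfrak s_N\ge C^{-1/2}$. Hence Theorem \ref{thm:main}
contains the main theorem of \cite{CSW24}, with no growth condition on $d$. If
$d=O(1)$, then $(a)$ holds exactly when a positive fraction of the vertices are not
isolated. This covers the Edwards--Anderson model in every dimension and, after
conditioning on the graph, the Viana--Bray model on $G(N,c/N)$ for every $c>0$. It
also covers graphs with very large hubs, such as the star. With Gaussian weights,
$\|J\|$ is unbounded in all these sparse examples. Condition $(a)$ fails for a cycle
to which one adds a clique on $n$ of the vertices, where $\sqrt N\ll n\ll N$.
\end{ex}

\begin{rem}
For these models, Theorem \ref{thm:main} answers Chatterjee's question about central
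limit theorems in studentized form. We do not claim that $H/N$ and $\Gamma/N$
converge to constants. For the unstudentized error $\sqrt N(\hat\vt-\vt_0)$, the proof
shows that every limit point is a mixture of nondegenerate centered Gaussian laws.
\end{rem}

In \cite[Theorem 1.1]{CSW24}, consistency for a deterministic matrix of bounded norm
is conditional on a lower bound for the Hessian under the Gibbs measure. Our last
result replaces that hypothesis by a sharp condition on $J$ alone.

\begin{thm}\label{thm:det}
Let $J$ be deterministic and symmetric, with zero diagonal and $\|J\|=O(1)$. The MPLE
is jointly $\sqrt N$-consistent at every $(\beta_0,h_0)\in(0,\infty)\times\bR$ if and
only if $\liminf_N\|J\|_F^2/N>0$.
\end{thm}

For nonnegative matrices with bounded row sums and $h_0\ne0$, the sufficiency of this
condition is due to \cite{GM20}. Theorem \ref{thm:det} also applies to signed couplings
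with dependent entries, such as the Hopfield model with a number of patterns
proportional to $N$.

\subsection{Proof Sketches}
The basic tool is integration by parts in one spin, a form of the exchangeable pair
identity of \cite{Chat07}. Random studentization of conditionally centered sums
follows \cite{CJ98,Deb25}. If $\|J_{UU}\|$ is bounded, we show that the matrix of
second spin derivatives of $W_U$ has bounded operator norm. Then $\Gamma_U/N$ barely
moves when a spin is flipped, and Stein's method shows that $W_U/\sqrt N$ is
asymptotically Gaussian \emph{given} $\Gamma_U/N$. This use of second derivatives is
modelled on second order Poincar\'e inequalities \cite{Chat09}. We never need
$\Gamma_U/N$ to concentrate, which is why the temperature plays no role.

Grothendieck's factorization provides such a set $U$ containing almost all vertices,
as in the regularization of random graphs in \cite{LLV17}. The other vertices may
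carry a positive fraction of the energy. However, spins of very large degree are
frozen, and this makes their influence negligible.

In \cite{CSW24} the Hessian is bounded below for all configurations at once. Such a
bound is false for bounded degrees: on a perfect matching with $\pm1$ weights, setting
$\sigma_i=\sigma_j=g_{ij}$ on each edge makes all local fields equal. We use instead
the cavity method \cite{Tal11}, and compare the joint law with one in which a row of
$J$ is independent of the other spins. A related comparison is used in \cite{CK24} to
learn the SK couplings from many samples. The most delicate point is the lower bound
for $\Gamma$, which is not a sum of positive terms. A Cram\'er--Rao type inequality
shows that a null vector of $\Gamma/N$ must be almost orthogonal to $D_iW$ for most
$i$. The cavity comparison then rules this out.

\subsection{Structure of the paper}
Sections \ref{sec:general}, \ref{sec:small} and \ref{sec:nondeg} prove Theorems
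\ref{thm:general}, \ref{thm:small} and \ref{thm:nondeg}. Section \ref{sec:main} proves
the lower bound and Theorem \ref{thm:main}, and Section \ref{sec:det} proves Theorem
\ref{thm:det}.

\section{Proof of Theorem \ref{thm:general}}\label{sec:general}

\subsection{Auxiliary Lemmas}
The function $D_iF$ does not depend on $\sigma_i$, and flipping $\sigma_i$ changes $F$
to $F-2\sigma_iD_iF$. Hence
\begin{equation}\label{eq:prod}
D_i(FG)=F\,D_iG+(D_iF)(G-2\sigma_iD_iG).
\end{equation}
Given the other spins, $\tau_i$ has mean $t_i$ and variance $\theta_i$. Also,
$F-\sigma_iD_iF$ does not depend on $\sigma_i$. So if $b$ does not depend on $\sigma_i$,
\begin{equation}\label{eq:ibp}
\la b\,(\tau_i-t_i)F\ra=\la\theta_i\,b\,D_iF\ra .
\end{equation}
In particular, for every set $U$ that depends only on $J$,
\begin{equation}\label{eq:var}
\la W_UW_U^T\ra=\la\Gamma_U\ra .
\end{equation}

For $s=\pm1$, define the $\bR^2$-valued functions
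\[
q(m)=\binom m1\tanh(\beta m+h),\quad f_s(m)=s\binom m1-q(m),\quad
\alpha(m)=\binom m1\sech^2(\beta m+h).
\]
Primes denote derivatives in $m$. Let $\Theta$ be the closed disc of radius
$\beta_0/2$ about $\vt_0$. The functions $\alpha$, $\alpha(m)(m,1)$, $f_s'$ and $q''$
are bounded on $\bR\times\Theta$, as is each of their derivatives in $(m,\beta,h)$. At
$\vt_0$, the function $q''$ is a Schwartz function and, with $u=\beta_0m+h_0$,
\begin{equation}\label{eq:decay}
|\alpha(m)|+|q''(m)|\le C\sech u,\qquad |f_s'(m)|\le|s-\tanh u|+C\sech u .
\end{equation}
The $j$th summand of $W$ is $\xi_j=f_{\sigma_j}(m_j)$. We have $D_j\xi_j=z_j$, and for
$i\ne j$ Taylor's formula gives
\begin{equation}\label{eq:taylor}
\begin{gathered}
D_i\xi_j=J_{ij}f'_{\sigma_j}(m_j)+S_{ij}(m_j),\\
S_{ij}(m)=2\sigma_iJ_{ij}^2\int_0^1(1-x)\,q''(m-2x\sigma_iJ_{ij})\,dx .
\end{gathered}
\end{equation}
Since $J_{ii}=0$, it follows that
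\begin{equation}\label{eq:expand}
\Gamma_U=\sum_{i\in U}\theta_iz_iz_i^T+\sym\sum_{i,j\in U}\alpha(m_i)
\bigl(J_{ij}f'_{\sigma_j}(m_j)+S_{ij}(m_j)\bigr)^T .
\end{equation}
Consequently, for all $\sigma$ and all $\vt\in\Theta$,
\begin{equation}\label{eq:unif}
|H|+|\nabla_\vt H|\le CN,\qquad|\Gamma|+|\nabla_\vt\Gamma|\le C\Lambda .
\end{equation}
By \eqref{eq:var}, we obtain for every $J$ that
\begin{equation}\label{eq:score}
\la|W|^2\ra\le C\Lambda .
\end{equation}

\begin{lem}\label{lem:exist}
For every $c>0$ there is $c'>0$ with the following property. If $H\succeq cNI$ and
$|W|<c'N$, then the MPLE exists and
\[
|\hat\vt-\vt_0|\le\frac{4|W|}{cN},\qquad
|\widehat H(\hat\vt-\vt_0)-W|\le CN|\hat\vt-\vt_0|^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:unif}, $H(\vt)\succeq cNI/2$ on a disc about $\vt_0$ of some radius
$a=a(c)\le\beta_0/2$. On this disc,
\[
L(\vt)-L(\vt_0)\le|W||\vt-\vt_0|-cN|\vt-\vt_0|^2/4 .
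\]
With $c'=ac/4$, the right side is negative on the boundary. So $L$ has an interior
local maximum, and it obeys the first bound. It is the unique global maximum because
$L$ is concave, and strictly concave on the disc. For the second bound, use
\eqref{eq:unif} in the identity
$W=\int_0^1H(\vt_0+x(\hat\vt-\vt_0))\,dx\,(\hat\vt-\vt_0)$.
\end{proof}

For $\kappa>0$, let $U_\kappa$ be a largest set $U$ with $\|J_{UU}\|\le\kappa$, with
ties broken by a fixed rule.

\begin{lem}\label{lem:groth}
$|U_\kappa^c|\le4\cut J/\kappa$.
\end{lem}

\begin{proof}
We may assume $J\ne0$. The factorization form of Grothendieck's theorem (see
\cite[Section 2]{Pis12}) gives probability vectors $p,p'$ such that, for all
$x,y\in\bR^N$,
\[
|x^TJy|\le2\cut J\Bigl(\sum_ip_ix_i^2\Bigr)^{1/2}\Bigl(\sum_ip_i'y_i^2\Bigr)^{1/2}.
\]
The set $U=\{i:\max(p_i,p_i')\le\kappa/(2\cut J)\}$ satisfies $\|J_{UU}\|\le\kappa$,
and its complement obeys the stated bound.
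\end{proof}

Suppose $\|J_{UU}\|\le\kappa$. The matrix $(J_{ij}^2)_{i,j\in U}$ has row and column
sums at most $\kappa^2$. So, as observed in \cite{Chat07}, any real or complex matrix
$M$ indexed by $U$ satisfies
\begin{equation}\label{eq:schur}
|M_{ij}|\le aJ_{ij}^2\ \text{ for all }i,j\quad\Longrightarrow\quad\|M\|\le a\kappa^2 .
\end{equation}
By Taylor's formula, for every $\phi:\bR\to\bR$ with two bounded derivatives,
\begin{equation}\label{eq:chain}
\bigl\|\bigl(D_i\phi(m_j)\bigr)_{i,j\in U}\bigr\|
\le\kappa\|\phi'\|_\infty+\kappa^2\|\phi''\|_\infty .
\end{equation}

\begin{lem}\label{lem:deriv}
If $\|J_{UU}\|\le\kappa$, then for every $\sigma$,
\[
|\Gamma_U|+\sum_{i\in U}\sech(u_i)|D_iW_U|^2+\sum_{i,j\in U}|D_iD_jW_U|^2
+\sum_{i\in U}|D_i\Gamma_U|^2\le C_\kappa N .
\]
\end{lem}

\begin{proof}
All indices range over $U$. Bounds on matrices with entries in $\bR^2$ are understood
coordinate by coordinate. Put $y_i=D_iW_U-z_i$. By \eqref{eq:taylor} and
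\eqref{eq:schur}, $\sum_i|y_i|^2\le C_\kappa N$. This bounds the first two terms, since
$\sech(u_i)|z_i|^2\le C$ and
\begin{equation}\label{eq:Gy}
\Gamma_U=\sum_i\theta_iz_iz_i^T+\sym\sum_i\alpha(m_i)y_i^T .
\end{equation}

For $i\ne j$ we have $D_iD_jW_U=2J_{ij}e_1-G_{ij}$, where for all $i,j$ we set
\[
G_{ij}=\sum_lJ_{il}J_{jl}\int_0^1\!\!\int_0^1
q''(m_l-2x\sigma_iJ_{il}-2x'\sigma_jJ_{jl})\,dx\,dx' .
\]
Write $q''(m)=\int e^{\ii\nu m}\tilde q(\nu)\,d\nu$ with $\tilde q$ a Schwartz function.
Then
\[
G=\int M^\nu\,\mathrm{diag}(e^{\ii\nu m_l})\,(M^\nu)^T\,\tilde q(\nu)\,d\nu,\qquad
M^\nu_{il}=J_{il}\int_0^1e^{-2\ii\nu x\sigma_iJ_{il}}\,dx .
\]
Since $|M^\nu_{il}-J_{il}|\le|\nu|J_{il}^2$, we have $\|M^\nu\|\le\kappa+|\nu|\kappa^2$,
and so $\|G\|\le C_\kappa$. Now $D_iD_i=0$, and erasing the diagonal of a matrix at most
doubles its norm. Therefore
\begin{equation}\label{eq:hess}
\bigl\|(D_iD_jW_U)_{i,j}\bigr\|\le C_\kappa,
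\end{equation}
which bounds the third term.

For the last term, apply $D_k$ to \eqref{eq:Gy}. By \eqref{eq:chain}, the first sum
produces a vector indexed by $k$ of Euclidean norm at most $C_\kappa\sqrt N$. For the
second sum, fix one coordinate $\alpha_i$ of $\alpha(m_i)$ and one coordinate of $y_i$,
still written $y_i$. The matrices $M=(D_k\alpha_i)_{k,i}$ and $Y=(D_ky_i)_{k,i}$ have
norm at most $C_\kappa$, by \eqref{eq:chain} and \eqref{eq:hess}. By \eqref{eq:prod},
\[
D_k\sum_i\alpha_iy_i=(Y\alpha)_k+(My)_k-2\sigma_k(MY^T)_{kk}.
\]
Each of the three vectors on the right has norm at most $C_\kappa\sqrt N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}: Conditional normality of the score}
Put $X_N=W/\sqrt N$ and $V_N=\Gamma/N$.

\begin{prop}\label{prop:mixed}
Assume condition $(i)$, and let $\zeta_N$ be uniformly bounded real functions of $J$.
Then $(X_N,V_N,\zeta_N)$ is tight. For every weak limit point $(X,V,\zeta)$, we have
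$V\succeq0$ almost surely, and the law of $X$ given $(V,\zeta)$ is $N(0,V)$.
\end{prop}

\begin{proof}
Tightness follows from \eqref{eq:unif} and \eqref{eq:score}. Fix $\kappa$, and let
$U=U_\kappa$, $X'_N=W_U/\sqrt N$ and $V'_N=\Gamma_U/N$. We first prove the claim for
$(X_N',V_N',\zeta_N)$. By Lemma \ref{lem:deriv} and \eqref{eq:var},
$|V_N'|\le C_\kappa$ and $\E|X_N'|^2\le C_\kappa$.

Fix $\lambda\in\bR^2$, $s\in\bR$ and a bounded Lipschitz function $\chi$. Set
$\Phi=e^{\ii s\lambda^TX_N'}\chi(V_N',\zeta_N)$. Then
\[
D_i\Phi=\ii s\,\Phi\,\lambda^TD_iX_N'+O\bigl(|D_iX_N'|^2+|D_iV_N'|\bigr).
\]
By \eqref{eq:decay}, Lemma \ref{lem:deriv} and the Cauchy--Schwarz inequality,
\[
\sum_{i\in U}|\alpha(m_i)|\bigl(|D_iX_N'|^2+|D_iV_N'|\bigr)\le C_\kappa .
\]
Hence \eqref{eq:ibp} yields
\[
\E[\lambda^TX_N'\,\Phi]=\frac1{\sqrt N}\sum_{i\in U}\E[\lambda^T\alpha(m_i)D_i\Phi]
=\ii s\,\E[\lambda^TV_N'\lambda\,\Phi]+O(N^{-1/2}),
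\]
where the sum over the $J$-measurable set $U$ is taken inside the expectation. The
moment bounds allow us to pass to any limit point $(X',V',\zeta)$. As $\chi$ is
arbitrary, the function $\phi(s)=\E[e^{\ii s\lambda^TX'}\mid V',\zeta]$ satisfies
$\phi'(s)=-s\lambda^TV'\lambda\,\phi(s)$. This holds almost surely for all rational
$s,\lambda$, and then for all $s,\lambda$ by continuity. Thus
$\phi(s)=\exp(-s^2\lambda^TV'\lambda/2)$, and $|\phi|\le1$ forces $V'\succeq0$.

By Lemma \ref{lem:groth}, $\E|U^c|\le CN/\kappa$. Applying \eqref{eq:var} to $U^c$ gives
\[
\limsup_N\E\bigl[|X_N-X_N'|^2+|V_N-V_N'|\bigr]\le2\omega(C/\kappa).
\]
So every limit point of $(X_N,V_N,\zeta_N)$ is a weak limit, as $\kappa\to\infty$, of
laws with the asserted property. That property says that $V\succeq0$ and
\[
\E[e^{\ii\lambda^TX}\chi(V,\zeta)]=\E[e^{-\lambda^TV\lambda/2}\chi(V,\zeta)]
\]
for all $\lambda$ and all bounded continuous $\chi$. It is preserved by weak limits.
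\end{proof}

\subsection{Proof of Theorem \ref{thm:general}: Normality of the MPLE}
By \eqref{eq:score}, condition $(ii)$ and Lemma \ref{lem:exist}, the MPLE is
$\sqrt N$-consistent and $\widehat H(\hat\vt-\vt_0)=W+O_p(1)$. By \eqref{eq:unif},
$\widehat\Gamma=\Gamma+O_p(\sqrt N)$. Using $(ii)$ again, $\widehat\Gamma$ is positive
definite with probability tending to one, and
\[
\widehat X_N=V_N^{-1/2}X_N+o_p(1).
\]
Apply Proposition \ref{prop:mixed} with
$\zeta_N=\la F(\widehat X_N)\ra-\E F(\mathcal N)$. By $(ii)$, every limit $V$ is almost
surely positive definite. So every limit point of $(\widehat X_N,\zeta_N)$ has
independent coordinates, the first of which is standard normal. Therefore
\[
\E\zeta_N^2=\E\bigl[\zeta_N\bigl(F(\widehat X_N)-\E F(\mathcal N)\bigr)\bigr]\to0 .
\]
This proves Theorem \ref{thm:general}. \qed

\section{Proof of Theorem \ref{thm:small}}\label{sec:small}

We begin with two norm bounds that hold for every graph. The argument for the first
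is known; see \cite{GT09}. The second is a weighted variant, for the norm
\[
\Xi=\sup\Bigl\{\|Jx\|_1:\ \sum_jr_jx_j^2\le1\Bigr\}.
\]

\begin{lem}\label{lem:norm}
Under Assumption \ref{ass:g}, $\E\cut J\le10N\mathfrak s_N$ and $\E\Xi^2\le100N$.
\end{lem}

\begin{proof}
Isolated vertices may be ignored. Let $M$ be the upper or the lower triangular part of
$J$, so that its entries are independent. Let $\epsilon$ be a vector of independent
uniform signs, and let $\mathcal X$ be a compact set. Symmetrization and the contraction
principle \cite[Lemma 6.3 and Theorem 4.12]{LT91} give, in turn,
\begin{align*}
\Bigl\|\sup_{x\in\mathcal X}\bigl|\|Mx\|_1-\E\|Mx\|_1\bigr|\Bigr\|_{L^2}
&\le2\Bigl\|\sup_{x\in\mathcal X}\Bigl|\sum_i\epsilon_i|(Mx)_i|\Bigr|\Bigr\|_{L^2}\\
&\le4\Bigl\|\sup_{x\in\mathcal X}|\epsilon^TMx|\Bigr\|_{L^2}.
\end{align*}
Note that $\E(M^T\epsilon)_j^2\le r_j$.

If $\mathcal X=[-1,1]^N$, then $\E\|Mx\|_1\le\sum_i\sqrt{r_i}$. The last supremum is
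$\|M^T\epsilon\|_1$, whose $L^2$ norm is at most $\sum_j\sqrt{r_j}$. If
$\mathcal X=\{\sum_jr_jx_j^2\le1\}$, then $\E\|Mx\|_1\le(N\E|Mx|^2)^{1/2}\le\sqrt N$.
The square of the last supremum is $\sum_j(M^T\epsilon)_j^2/r_j$, whose mean is at most
$N$. Adding the two triangular parts proves both bounds.
\end{proof}

For the rest of this section and in Section \ref{sec:nondeg}, Assumptions \ref{ass:g}
and \ref{ass:graph} are in force. Fix $c_0\in(0,1)$ and consider only $N$ so large that
$\mathfrak s_N\ge3\sqrt{c_0}$. Then
\begin{equation}\label{eq:T}
d\ge c_0\quad\text{and}\quad|T|\ge c_0N,\qquad\text{where }T=\{i:c_0\le r_i\le1/c_0\}.
\end{equation}
Indeed, $\sqrt{d_i}\le d_i$ gives $\mathfrak s_N\le\sqrt d$. Also
$\sum_{i\notin T}\sqrt{r_i}\le2\sqrt{c_0}N$, while
$\sum_{i\in T}\sqrt{r_i}\le\sqrt{|T|N}$.

We now set up the cavity comparison. Write $\tau_{-i}=(\tau_j)_{j\ne i}$, and let
$\cF_i$ be generated by $\tau_{-i}$ and $(J_{jl})_{j,l\ne i}$. Let $\la\cdot\ra_i$ be the
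Gibbs average of the system with vertex $i$ deleted. Let $\bP_i$, with expectation
$\E_i$, be the law of $(J,\tau_{-i})$ when $J$ has its usual law and $\tau_{-i}$ is drawn
from that smaller system. Under $\bP_i$, the $i$th row of $J$ is independent of $\cF_i$.
Summing over $\tau_i$ shows that the law of $(J,\tau_{-i})$ under $\bP$ has density
\begin{equation}\label{eq:rho}
\rho_i=\frac{\cosh u_i}{\la\cosh u_i\ra_i}\le\cosh u_i
\end{equation}
with respect to $\bP_i$. For $K>0$, let $\mathcal A_i=\{\max_j|J_{ij}|\le K\}$. Under both
laws its complement has probability at most $r_i/K^2$.

\begin{lem}\label{lem:cavity}
The following statements hold.
\begin{enumerate}
\item[$(a)$] If $r_i\le R$, then
$\E_i[\ind_{\mathcal A_i}(\rho_i^2+\rho_i^{-1})\mid\cF_i]\le C_{K,R}$.
\item[$(b)$] Let $i=i_N$ be such that $r_i$ is bounded. A sequence of events determined by
$(J,\tau_{-i})$ has vanishing probability under $\bP$ if and only if it has vanishing
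probability under $\bP_i$. In particular, $m_i$ is tight under $\bP$.
\item[$(c)$] $\pi(R):=\sup\{\E\sech u_i:\ N,i\text{ with }r_i>R\}\to0$ as $R\to\infty$,
with the convention $\sup\emptyset=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For all real $x$, $e^x\ind_{\{|x|\le2\beta_0K\}}\le1+x+C_Kx^2$. So for fixed $\sigma$,
\[
\E\bigl[\ind_{\mathcal A_i}e^{\pm2\beta_0m_i(\sigma)}\bigr]
\le(1+4\beta_0^2C_K/d)^{d_i}\le e^{4\beta_0^2C_KR}.
\]
Now $\rho_i^2\le\cosh^2u_i$ and $\rho_i^{-1}\le\la\cosh u_i\ra_i$. The weights in
$\la\cdot\ra_i$ do not involve the $i$th row of $J$. This proves $(a)$.

For any event $\mathcal B$ determined by $(J,\tau_{-i})$, part $(a)$ and Cauchy--Schwarz give
\[
\bP(\mathcal B)\le\frac R{K^2}+\bigl(C_{K,R}\bP_i(\mathcal B)\bigr)^{1/2},\qquad
\bP_i(\mathcal B)\le\frac R{K^2}+\bigl(C_{K,R}\bP(\mathcal B)\bigr)^{1/2}.
\]
Since $K$ is arbitrary and $\E_im_i^2=r_i$, part $(b)$ follows.

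If $r_i>R$, then $d_i>c_0R$. Under $\bP_i$ and given $\cF_i$, the variable
$m_i/\sqrt{r_i}=d_i^{-1/2}\sum_{j\sim i}g_{ij}\tau_j$ is a normalized sum of independent
terms. By Assumption \ref{ass:g} and Lindeberg's theorem, its Kolmogorov distance from
$N(0,1)$ tends to zero as $R\to\infty$, uniformly in $N$, $i$ and the signs. So for fixed
$M$, \eqref{eq:rho} gives
\[
\bP(|u_i|\le M)\le\cosh(M)\,\bP_i(|u_i|\le M)
\le\cosh(M)\Bigl(\frac M{\beta_0\sqrt R}+o_R(1)\Bigr).
\]
Letting $R\to\infty$ and then $M\to\infty$ proves $(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
We have $\E\|J\|_F^2=N$, so $\E\Lambda\le12N$. The ratio $\|J\|_F^2/N$ is the average of
$|E|\ge c_0N/2$ independent, uniformly integrable variables of mean one. Hence
\begin{equation}\label{eq:frob}
\|J\|_F^2/N\to1\quad\text{in probability}.
\end{equation}
Changing one weight by $x$ changes $\cut J$ by at most $2|x|/\sqrt d$. By the Efron--Stein
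inequality, the variance of $\cut J$ is at most $2N$. Thus $\bP(\Lambda\le14N)\to1$.

Let $B$ be a function of $J$ with $\E|B|\le\eta N$, and let $K,R>0$. Put
\[
a_j=|\tau_j-t_j|+\sech u_j\le3,\qquad\mathcal E=\sum_{j\in B}r_ja_j,\qquad
\mathcal T=\sum_{i,j}J_{ij}^2\ind_{\{|g_{ij}|>K\}} .
\]
Given the other spins, $|\tau_j-t_j|$ has mean $\theta_j$. So $\E a_j\le2\E\sech u_j$, and
\begin{equation}\label{eq:ET}
\E\mathcal E\le\bigl(3R\eta+2\pi(R)\bigr)N,\qquad\E\mathcal T\le\upsilon(K)N .
\end{equation}
By \eqref{eq:expand} and the boundedness of $\alpha$,
\[
\cR(B)\le C|B|+C\sum_{i=1}^N\Bigl|\sum_{j\in B\setminus\{i\}}D_i\xi_j\Bigr|
+\Bigl|\sum_{i\in B}\sum_{j\notin B}\alpha(m_i)(D_i\xi_j)^T\Bigr| .
\]
We insert \eqref{eq:taylor} into the two sums. By \eqref{eq:decay},
$|f'_{\tau_j}(m_j)|+|\alpha(m_j)|\le Ca_j$. Hence in both sums the terms containing
$J_{ij}f'_{\tau_j}(m_j)$ contribute at most $C\Xi\mathcal E^{1/2}$.

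For the remainders we always have $|S_{ij}|\le CJ_{ij}^2$. If $|g_{ij}|\le K$, then
$|J_{ij}|\le K/\sqrt{c_0}$. In this case \eqref{eq:decay} and the inequality
$\sech(x+y)\le e^{|y|}\sech x$ give
\[
|S_{ij}(m_j)|\le C_K\frac{A_{ij}}d\,a_j,\qquad
|\alpha(m_i)||S_{ij}(m_j)|\le C_K\frac{A_{ij}}d\,a_i .
\]
Use the first bound in the first sum and the second bound in the second. We obtain
\[
\cR(B)\le C\bigl(|B|+\Xi\mathcal E^{1/2}+\mathcal T\bigr)+C_K\mathcal E .
\]
Let $\delta=3R\eta+2\pi(R)$. By Lemma \ref{lem:norm} and \eqref{eq:ET},
\[
\omega(\eta)\le C\bigl(\eta+\sqrt\delta+\upsilon(K)\bigr)+C_K\delta .
\]
Let $\eta\to0$, then $R\to\infty$, and then $K\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:nondeg}}\label{sec:nondeg}

For $j\ne i$, let $m_j^{(i)}=m_j-J_{ij}\tau_i$, which is $\cF_i$-measurable. We will use
the bound $\E\sum_j|J_{ij}|\le\sqrt{Nr_i}$ and the following elementary fact.

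\begin{lem}\label{lem:ui}
Fix $C_1>0$. Consider all sums $\sum_{j\sim i}(Y_j-\E Y_j)$ in which $i\in T$ and $Y_j$ is
a deterministic $\bR^2$-valued function of $g_{ij}$ with $|Y_j|\le C_1|J_{ij}|$. The
squared norms of these sums are uniformly integrable.
\end{lem}

\begin{proof}
Split $Y_j$ according to whether $|g_{ij}|\le K$, and center both parts. By \eqref{eq:T},
the sum of the first parts has fourth moment at most $C(r_i^2+K^2r_i/d)\le C_K$. The sum
of the second parts has second moment at most $C\upsilon(K)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nondeg}: Positivity of the Hessian}
Let $i\in T$ and let $\lambda\in\bR^2$ be a unit vector. Then
\[
\E_i[(\lambda^Tz_i)^2\mid\cF_i]=\lambda_1^2r_i+\lambda_2^2\ge c_0 .
\]
By Lemma \ref{lem:ui}, we can fix $K\ge2/\sqrt{c_0}$ so that the event
$\mathcal A_i\cap\{|m_i|\le K\}$ contributes at least $c_0/2$ to this expectation. So the
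bounded variable $Y=\ind_{\mathcal A_i}\theta_i(\lambda^Tz_i)^2$ satisfies
$\E_i[Y\mid\cF_i]\ge c$. By Lemma \ref{lem:cavity}$(a)$,
\[
c^2\le\E_i[\rho_iY^2\mid\cF_i]\;\E_i[\ind_{\mathcal A_i}\rho_i^{-1}\mid\cF_i]
\le C\,\E_i[\rho_iY\mid\cF_i],
\]
and also $\E_i[\rho_i\ind_{\mathcal A_i}\mid\cF_i]\le C$. Dividing by
$\E_i[\rho_i\mid\cF_i]$, we find $c_1>0$ such that
\begin{equation}\label{eq:condH}
\E[\ind_{\mathcal A_i}\theta_iz_iz_i^T\mid\cF_i]\succeq c_1\bP(\mathcal A_i\mid\cF_i)\,I,
\qquad i\in T .
\end{equation}

Let $\delta=c_0c_1/4$, and let $Q$ be the positive part of the symmetric matrix
$\delta I-H/N$. It is a Lipschitz function of $H/N$, and $\tr(QH/N)\le\delta\tr Q$.
Deleting the $i$th term of $H$ and replacing each $m_j$ by $m_j^{(i)}$ changes $H$ by at
most $C(1+\sum_j|J_{ij}|)$. So for $i\in T$, the matrix $Q$ is within $O(N^{-1/2})$ in
$L^1$ of an $\cF_i$-measurable positive semidefinite matrix. By \eqref{eq:condH},
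\[
\delta\,\E\tr Q\ge\frac1N\sum_{i\in T}\E[\ind_{\mathcal A_i}\theta_iz_i^TQz_i]
\ge c_1\E\Bigl[\tr Q\cdot\frac1N\sum_{i\in T}\ind_{\mathcal A_i}\Bigr]-O(N^{-1/2}).
\]
At most $\|J\|_F^2/K^2$ of the events $\mathcal A_i$ fail. By \eqref{eq:T} and
\eqref{eq:frob}, $\sum_{i\in T}\ind_{\mathcal A_i}\ge c_0N/2$ with probability tending to
one. Thus $\delta\,\E\tr Q\ge2\delta\,\E\tr Q-o(1)$. It follows that $\E\tr Q\to0$, and
hence $\bP(H\succeq\delta NI/2)\to1$. \qed

\subsection{Auxiliary Lemmas for the Covariance}
For $\eps>0$ and a real symmetric $2\times2$ matrix $V$, let
\[
\chi_\eps(V)=(I+V^2/\eps^2)^{-1}=\operatorname{Re}\,(I+\ii V/\eps)^{-1}.
\]
This is a smooth version of the projection onto the kernel of $V$. By diagonalization and
the resolvent identity,
\begin{equation}\label{eq:chi}
0\preceq\chi_\eps(V)\preceq I,\qquad\tr\bigl(\chi_\eps(V)^2V\bigr)\le\eps,\qquad
|\chi_\eps(V)-\chi_\eps(V')|\le\frac{|V-V'|}\eps .
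\end{equation}
Also, $|\chi_\eps(V)x|$ is nondecreasing in $\eps$ for each $x\in\bR^2$. Let
$\varphi(x)=x/\max(1,|x|)$ on $\bR^2$. This map is $1$-Lipschitz, and
\begin{equation}\label{eq:phi}
|\varphi(x)-\varphi(y)|\,|y|\le2|x-y| .
\end{equation}
To see \eqref{eq:phi}, let $a=\max(1,|x|)$ and $b=\max(1,|y|)$, and write
$x/a-y/b=(x-y)/b+x(b-a)/(ab)$.

\begin{prop}\label{prop:CR}
We have
\[
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\frac1N\sum_{i=1}^N
\E\bigl[\theta_i\,|\chi_\eps(V_N)\varphi(D_iW)|^2\bigr]=0 .
\]
\end{prop}

\begin{proof}
Fix $\kappa\le\kappa'$. Let $U'=U_{\kappa'}$ and $U=U_\kappa\cap U'$, with complements
$B'$ and $B$. By Lemmas \ref{lem:groth} and \ref{lem:norm}, $\E|B'|\le40N/\kappa'$ and
$\E|B|\le80N/\kappa$. Define
\[
\Pi=\chi_\eps(\Gamma_{U'}/N),\qquad b_i=\varphi(D_iW_U),\qquad
F=\sum_{i\in U}b_i(\tau_i-t_i).
\]
Note that $b_i$ does not depend on $\tau_i$.

\emph{Step 1: $\E|F|^2\le C_\kappa N$, with a constant independent of $\kappa'$.}
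Work with one coordinate of $F$ and $b_i$, and let indices range over $U$. Apply
\eqref{eq:ibp} and \eqref{eq:prod}. Then apply \eqref{eq:ibp} in $\tau_j$ to the terms
containing $(\tau_j-t_j)D_ib_j$. This gives
\begin{align*}
\la F^2\ra=\sum_i\la\theta_ib_i^2\ra+\sum_{i\ne j}\bigl\la&\theta_j(D_ib_j)D_j(\theta_ib_i)
-\theta_ib_ib_jD_it_j\\
&+2\tau_i\theta_ib_i(D_ib_j)(D_it_j)\bigr\ra .
\end{align*}
Here $|b_i|\le1$, and $\sum_{i,j}(D_ib_j)^2\le C_\kappa N$ by Lemma \ref{lem:deriv}. Also
$|D_j(\theta_ib_i)|\le C|J_{ij}|+|D_jb_i|$, $|D_it_j|\le\beta_0|J_{ij}|$ and
$\sum_{i,j}J_{ij}^2\le\kappa^2N$. Cauchy--Schwarz bounds the first and third parts of the
double sum by $C_\kappa N$. The second part is at most $C_\kappa N$ by \eqref{eq:chain}.

\emph{Step 2: Two integrations by parts.}
By Lemma \ref{lem:deriv} and \eqref{eq:chi},
$\sum_{i\in U'}|D_i\Pi|^2\le C_{\kappa',\eps}/N$, and the same holds for $\Pi^2$. For
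$k=1,2$, the product rule, Cauchy--Schwarz and Lemma \ref{lem:deriv} give
\[
\sum_{i\in U'}\sech(u_i)\bigl|D_i(\Pi^kW_{U'})-\Pi^kD_iW_{U'}\bigr|
\le C_{\kappa',\eps}\bigl(|W_{U'}|+1\bigr).
\]
The right side has mean $O(\sqrt N)$. Since $\theta_i(|z_i|+|b_i|)\le C\sech u_i$,
\eqref{eq:ibp} yields
\begin{gather*}
\E|\Pi W_{U'}|^2=\E\tr(\Pi^2\Gamma_{U'})+O(\sqrt N)\le\eps N+O(\sqrt N),\\
\E[F^T\Pi W_{U'}]=\E\sum_{i\in U}\theta_ib_i^T\Pi D_iW_{U'}+O(\sqrt N).
\end{gather*}
By Step 1 and Cauchy--Schwarz,
\[
\limsup_N\frac1N\E\sum_{i\in U}\theta_ib_i^T\Pi D_iW_{U'}\le C_\kappa\sqrt\eps .
\]

\emph{Step 3: Removing the truncations.}
For $i\in U$, \eqref{eq:chi} and \eqref{eq:phi} give
\[
|\Pi\varphi(D_iW)|^2\le\varphi(D_iW)^T\Pi D_iW
\le b_i^T\Pi D_iW_{U'}+2|D_iW_B|+|D_iW_{B'}| .
\]
For $i\in B$, the left side is at most one. Replacing $\Pi$ by $\chi_\eps(V_N)$ changes it
by at most $2|\Gamma-\Gamma_{U'}|/(\eps N)$. So the upper limit in the proposition is at most
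\[
C_\kappa\sqrt\eps+\frac{80}\kappa+3\omega\Bigl(\frac{80}\kappa\Bigr)
+\frac2\eps\,\omega\Bigl(\frac{40}{\kappa'}\Bigr).
\]
Let $\kappa'\to\infty$, then $\eps\to0$, and then $\kappa\to\infty$, using Theorem
\ref{thm:small}.
\end{proof}

The next lemma shows that $V_N$ hardly depends on one row of $J$ or on one spin, unless the
vertex has very large degree.

\begin{lem}\label{lem:stable}
There are $\cF_i$-measurable symmetric matrices $V^{(i)}$ such that
\[
\gamma_N:=\max_{i:\,r_i\le N^{1/4}}\E|V_N-V^{(i)}|\to0 .
\]
\end{lem}

\begin{proof}
Let $r_i\le N^{1/4}$ and $U=\{j\ne i:r_j\le N^{1/4}\}$. Then $|U^c|\le N^{3/4}+1$, so
Theorem \ref{thm:small} gives $\E|\Gamma-\Gamma_U|=o(N)$, uniformly in $i$. Define
$NV^{(i)}$ by the right side of \eqref{eq:expand}, with every $m_j$ replaced by
$m_j^{(i)}$. The functions of the local fields in that formula are bounded and Lipschitz,
with constants $CJ_{jl}^2$ in the case of $S_{jl}$. Therefore
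\[
|\Gamma_U-NV^{(i)}|\le C\sum_{j\in U}|J_{ij}|
+C\,\Xi\Bigl(\sum_{j\in U}r_jJ_{ij}^2\Bigr)^{1/2}+C\sum_{j,l\in U}|J_{ij}|J_{jl}^2 .
\]
In the last sum the two factors are independent, since $l\ne i$. By Lemma \ref{lem:norm},
the mean of the right side is at most $CN^{1/4}\sqrt{Nr_i}\le CN^{7/8}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:nondeg}: Positivity of the covariance}
We claim that for every positive sequence $\eps_N\to0$,
\begin{equation}\label{eq:goal}
\Pi:=\chi_{\eps_N}(V_N)\to0\quad\text{in probability}.
\end{equation}
This suffices. Indeed, by Proposition \ref{prop:mixed} the negative part of
$\lambda_{\min}(V_N)$ tends to zero in probability. If $\lambda_{\min}(\Gamma)$ were not
$\Omega_p(N)$, there would thus be $\eps_N\to0$ with
$\limsup_N\bP(|\lambda_{\min}(V_N)|\le\eps_N)>0$. On this event $|\Pi|\ge1/2$.

By monotonicity in $\eps$, we may assume $\eps_N\ge\sqrt{\gamma_N}$. Put
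$\Pi^{(j)}=\chi_{\eps_N}(V^{(j)})$. By \eqref{eq:chi} and Lemma \ref{lem:stable},
\begin{equation}\label{eq:swap}
\E|\Pi-\Pi^{(j)}|\to0\quad\text{for every sequence $j=j_N$ with $r_j$ bounded}.
\end{equation}
It is enough to prove \eqref{eq:goal} along a further subsequence of any given subsequence,
so we pass to subsequences freely. In particular, we assume that $d$ is bounded or tends to
infinity.

\emph{Step 1: Passing to the cavity law.}
By Proposition \ref{prop:CR}, monotonicity in $\eps$ and \eqref{eq:T}, there is
$i=i_N\in T$ such that $\Delta:=D_iW$ satisfies
\begin{equation}\label{eq:pick}
\E\bigl[\theta_i|\Pi\varphi(\Delta)|^2\bigr]\to0 .
\end{equation}
Since $W=(\sigma^TJ\sigma,\sum_j\sigma_j)^T-\sum_jq(m_j)$, we have the exact formula
\begin{equation}\label{eq:Delta}
\Delta=e_2+\sum_{j\sim i}\Psi\bigl(J_{ij};\tau_j,m_j^{(i)}\bigr),\qquad
\Psi(k;s,m)=2sk\,e_1-\frac{q(m+k)-q(m-k)}2 .
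\end{equation}
Under $\bP_i$ and given $\cF_i$, the summands are independent. As $q'$ and $q'''$ are
bounded, $|\Psi|\le C|k|$, and $\Psi$ differs from its linearization at $k=0$ by at most
$Ck^2\min(1,|k|)$. Since the weights are centered,
\begin{equation}\label{eq:means}
\sum_{j\sim i}\bigl|\E_i[\Psi(J_{ij};\tau_j,m_j^{(i)})\mid\cF_i]\bigr|
\le C\max_{j\sim i}\E\bigl[g_{ij}^2\min(1,|g_{ij}|/\sqrt d)\bigr]\le C .
\end{equation}
By Lemma \ref{lem:ui}, $|\Delta|^2$ is uniformly integrable under $\bP_i$.

By Lemma \ref{lem:cavity}$(b)$, $\Delta$ and $u_i$ are tight under $\bP$. So
\eqref{eq:pick} and \eqref{eq:swap} show that $\Pi^{(i)}\Delta\to0$ in $\bP$-probability.
The same then holds in $\bP_i$-probability, and uniform integrability gives
\begin{equation}\label{eq:L2}
\E_i|\Pi^{(i)}\Delta|^2\to0 .
\end{equation}

\emph{Step 2: $\Pi e_1\to0$ in probability.}
For $j\sim i$ and deterministic $M\in\bR^{2\times2}$, $s=\pm1$, $m\in\bR$, put
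\[
v_j(M,s,m)=\Bigl(d\,\E\bigl|M\bigl(\Psi(J_{ij};s,m)-\E\Psi(J_{ij};s,m)\bigr)\bigr|^2\Bigr)^{1/2}.
\]
This is a seminorm in $M$, bounded by $C|M|$. By conditional independence,
\[
\frac1d\sum_{j\sim i}\E_i\,v_j\bigl(\Pi^{(i)},\tau_j,m_j^{(i)}\bigr)^2
\le\E_i|\Pi^{(i)}\Delta|^2 .
\]
Since $d_i\ge c_0d$, there is a neighbor $j=j_N$ of $i$ for which the expectation on the
left tends to zero. By Lemma \ref{lem:cavity}$(b)$ and \eqref{eq:swap},
\begin{equation}\label{eq:vj}
v_j\bigl(\Pi,\tau_j,m_j^{(i)}\bigr)\to0\quad\text{in $\bP$-probability}.
\end{equation}
We may assume that $r_j$ is bounded or tends to infinity.

Suppose that $r_j$ is bounded. By \eqref{eq:swap}, we may replace $\Pi$ by $\Pi^{(j)}$ in
\eqref{eq:vj}. Both $\Pi^{(j)}$ and $m_j^{(i)}$ are functions of $(J,\tau_{-j})$. Given
$(J,\tau_{-j})$, each value of $\tau_j$ has probability at least $\theta_j/4$. As $u_j$ is
tight, $v_j(\Pi^{(j)},s,m_j^{(i)})\to0$ in probability for \emph{both} signs $s$. Now
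$\Psi(k;1,m)-\Psi(k;-1,m)=4ke_1$ and $d\,\E J_{ij}^2=1$, so
\[
4|Me_1|\le v_j(M,1,m)+v_j(M,-1,m).
\]
Thus $\Pi^{(j)}e_1\to0$, and hence $\Pi e_1\to0$, in probability.

Suppose instead that $r_j\to\infty$. By Lemma \ref{lem:cavity}$(c)$ and the tightness of
$J_{ij}$, we have $|m_j^{(i)}|\to\infty$ in probability. The function $q'$ is bounded, and
$q'(m)\to\pm e_1$ as $m\to\pm\infty$. Splitting according to whether $|g_{ij}|\le K$, and
using $d\ge c_0$ and Assumption \ref{ass:g}, we get
\[
d\,\E\bigl|\Psi(J_{ij};s,m)-(2s-\sgn m)J_{ij}e_1\bigr|^2\to0\quad\text{as }|m|\to\infty,
\]
uniformly in $N$ and $s$. Since $|2s-\sgn m|\ge1$, it follows that
$v_j(\Pi,\tau_j,m_j^{(i)})\ge|\Pi e_1|-o_p(1)$. So \eqref{eq:vj} again gives $\Pi e_1\to0$.

\emph{Step 3: $\Pi e_2\to0$ in probability.}
Write $\Delta=\Delta_1e_1+\Delta_2e_2$. By Step 2, \eqref{eq:swap} and Lemma
\ref{lem:cavity}$(b)$, $\Pi^{(i)}e_1\to0$ in $\bP_i$-probability. Uniform integrability and
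\eqref{eq:L2} then give
\begin{equation}\label{eq:e2}
\E_i\Bigl[|\Pi^{(i)}e_2|^2\;\E_i[\Delta_2^2\mid\cF_i]\Bigr]\to0 .
\end{equation}
We show that $\E_i[\Delta_2^2\mid\cF_i]\ge c$ for large $N$. If $d\to\infty$, the middle
expression in \eqref{eq:means} tends to zero. So $\E_i[\Delta_2\mid\cF_i]\to1$ uniformly,
which suffices.

If $d$ is bounded, then so is $d_i$. By \eqref{eq:Delta}, $\Delta_2=1-\sum_{j\sim i}Y_j$,
where $Y_j$ has the sign of $g_{ij}$ because $\tanh$ is increasing. Choose $K$ with
$\upsilon(K)\le1/2$. Then $\E|g_{ij}|\ge1/(2K)$, so the positive and negative parts of
$g_{ij}$ both have mean at least $1/(4K)$. By Cauchy--Schwarz, each sign has probability at
least $p=1/(16K^2)$. Let $\mu_j=\E_i[Y_j\mid\cF_i]$ and $\mu=\sum_j\mu_j$. With conditional
probability at least $p$ we have $|Y_j-\mu_j|\ge|\mu_j|$. Therefore
\[
\E_i[\Delta_2^2\mid\cF_i]\ge(1-\mu)^2+p\sum_{j\sim i}\mu_j^2
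\ge(1-\mu)^2+\frac{p\mu^2}{d_i}\ge c .
\]

In both cases \eqref{eq:e2} shows that $\Pi^{(i)}e_2\to0$ in $\bP_i$-probability. By Lemma
\ref{lem:cavity}$(b)$ and \eqref{eq:swap}, $\Pi e_2\to0$ in $\bP$-probability. This proves
\eqref{eq:goal} and Theorem \ref{thm:nondeg}. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The link between the growth of $\log Z_N$ and the possibility of estimating $\beta$ appears
in \cite{BM18}. We need the following quantitative form of it.

\begin{lem}\label{lem:lower}
Fix $J$ and $h$, and let $\psi(\beta)=\log Z_N(\beta,h)$. For every real function
$\tilde\beta$ of the spins and all $b,\delta>0$,
\[
\int_0^bP_{\beta,h}\bigl(|\tilde\beta-\beta|\le\delta\bigr)\,d\beta
\le2\delta\Bigl(1+\sqrt{b\,\bigl(\psi'(b)-\psi'(0)\bigr)}\Bigr).
\]
\end{lem}

\begin{proof}
Exchange the integral and the sum over $\sigma$. The left side is at most
\[
2\delta\sum_\sigma\max_{0\le\beta\le b}P_{\beta,h}(\sigma)
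\le2\delta\Bigl(1+\int_0^b\sum_\sigma|\partial_\beta P_{\beta,h}(\sigma)|\,d\beta\Bigr).
\]
The inner sum is the mean of $|\sigma^TJ\sigma/2-\psi'(\beta)|$ under $P_{\beta,h}$, so it is
at most $\sqrt{\psi''(\beta)}$. Now apply Cauchy--Schwarz in $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorems \ref{thm:general}, \ref{thm:small} and \ref{thm:nondeg} show that $(a)$ implies
$(b)$. Clearly $(b)$ implies $(c)$.

Suppose that $(a)$ fails. Fix $h_0$ and an estimator $\tilde\beta_N$, set equal to zero where
it is undefined. Let $\bP^\beta$ be the joint law of $(J,\tau)$ at $(\beta,h_0)$. Since
$|\psi'|\le\cut J/2$, Lemmas \ref{lem:lower} and \ref{lem:norm} and Jensen's inequality give,
for all positive integers $b$ and $M$,
\[
\int_0^b\bP^\beta\bigl(\sqrt N|\tilde\beta_N-\beta|\le M\bigr)\,d\beta
\le2M\Bigl(N^{-1/2}+\sqrt{10\,b\,\mathfrak s_N}\Bigr).
\]
The right side tends to zero along a subsequence. By Fatou's lemma, for almost every
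$\beta>0$,
\[
\liminf_N\bP^\beta\bigl(\sqrt N|\tilde\beta_N-\beta|\le M\bigr)=0\quad\text{for all }M .
\]
So $(c)$ fails.

Finally, assume $(a)$. Let $\ell_N(J)$ be the L\'evy--Prokhorov distance between $N(0,I_2)$
and the law of $\widehat X_N$ given $J$. Apply Theorem \ref{thm:general} to a countable
convergence-determining family of functions $F$, and pass to almost surely convergent
subsequences. This shows that $\ell_N\to0$ in probability. Take $c$ from Theorem
\ref{thm:nondeg}. If $\delta_N\to0$ slowly enough, the set
\[
\mathcal J_N=\bigl\{J:\ \Lambda\le14N,\ \ P_{\beta_0,h_0}(H\succeq cNI)\ge1-\delta_N,\ \
\ell_N(J)\le\delta_N\bigr\}
\]
has probability tending to one. Along any sequence $J\in\mathcal J_N$, consistency follows from
\eqref{eq:score} and Lemma \ref{lem:exist}. Asymptotic normality holds by the definition of
$\mathcal J_N$.
\end{proof}

\section{Proof of Theorem \ref{thm:det}}\label{sec:det}

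Let $\|J\|\le\kappa$, and suppose first that $\|J\|_F^2\ge cN$ for large $N$. Then
$\Lambda=O(N)$. By \eqref{eq:score} and Lemma \ref{lem:exist}, it suffices to show that
$H\succeq c'NI$ with probability tending to one, for some $c'>0$.

For every configuration, at most $\kappa^2N/M^2$ vertices have $|m_i|>M$. Their rows and
columns contribute at most $2\kappa^4N/M^2$ to $\|J\|_F^2$. Taking $M$ large shows that
$\sum_{i,j}J_{ij}^2\theta_i\theta_j$ is bounded below by a positive multiple of $N$. Since
$|J_{ij}|\le\kappa$, we have $J_{ij}D_it_j\ge\beta_0e^{-4\beta_0\kappa}J_{ij}^2\theta_j$. So
there is $c_2>0$ such that, for all $\sigma$,
\begin{equation}\label{eq:reaction}
\sum_{i,j}\theta_iJ_{ij}D_it_j\ge c_2N .
\end{equation}

Let $t=(t_i)_{i\le N}$, let $\bar t$ be the average of its coordinates, and let $\mathbf e$ be
the all-ones vector. Put
\[
w=t-\bar t\,\mathbf e,\qquad\delta=\frac{c_2}{4\kappa},\qquad
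\chi=\Bigl(1-\frac{|w|}{\delta\sqrt N}\Bigr)_+ .
\]
We have $|D_iw|\le|D_it|\le\beta_0\kappa$. Hence $|D_i\chi|+|D_i\bar t|\le C/\sqrt N$ and
$|D_i(Jw)_i|\le C$. Also $\|Jw\|_1+\|J\mathbf e\|_1\le2\kappa N$. By \eqref{eq:ibp} and
\eqref{eq:prod},
\[
\la\chi\,(\tau-t)^TJw\ra=\sum_i\bigl\la\theta_iD_i\bigl(\chi\,(Jw)_i\bigr)\bigr\ra
=\Bigl\la\chi\sum_{i,j}\theta_iJ_{ij}D_it_j\Bigr\ra+O(\sqrt N).
\]
On the support of $\chi$ we have $|w|\le\delta\sqrt N$. So the left side is at most
$2\kappa\delta N\la\chi\ra=c_2N\la\chi\ra/2$. By \eqref{eq:reaction},
$\la\chi\ra=O(N^{-1/2})$. Thus, with probability $1-O(N^{-1/2})$,
\[
\sum_{i,j}(t_i-t_j)^2=2N|w|^2\ge\delta^2N^2/2 .
\]
The pairs with $\max(|m_i|,|m_j|)>M$ contribute at most $8\kappa^2N^2/M^2$ to this sum. Take $M$
large and use $|t_i-t_j|\le\beta_0|m_i-m_j|$. On the same event, for some $c_3>0$,
\[
\det H=\frac12\sum_{i,j}\theta_i\theta_j(m_i-m_j)^2\ge c_3N^2 .
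\]
Since $\tr H\le CN$, the required bound on $H$ follows.

Conversely, suppose that $\liminf_N\|J\|_F^2/N=0$, and take $h=0$. We use the moment generating
function bound established in the proof of the Hanson--Wright inequality
\cite[Theorem 1.1]{RV13}. For uniform $\sigma$ and a matrix $J$ with zero diagonal, it states that
\[
\log\E e^{\lambda\sigma^TJ\sigma}\le C\lambda^2\|J\|_F^2\quad\text{for }0\le\lambda\le c/\|J\|,
\]
with absolute constants $c,C$. Take $b=c/\kappa$. The function $\psi$ of Lemma \ref{lem:lower} is
convex with $\psi'(0)=0$, so
\[
b\,\psi'(b)\le\psi(2b)-\psi(0)\le Cb^2\|J\|_F^2 .
\]
Apply Lemma \ref{lem:lower} with $\delta=M/\sqrt N$, and then Fatou's lemma, as in Section
\ref{sec:main}. It follows that every estimator fails to be $\sqrt N$-consistent at
$(\beta_0,0)$ for almost every $\beta_0\in(0,b)$. \qed

\end{document}
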